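\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathcal L_2}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Strong averaging of order $1/2$ for fully coupled slow-fast stochastic evolution equations with Lipschitz coefficients and cylindrical noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the averaging principle holds with the optimal strong order $1/2$ for slow-fast stochastic evolution equations whose fast drift depends on the slow component, whose coefficients are only Lipschitz, and whose noises need not be trace class. This extends a theorem of de Feo, in which the fast equation is autonomous and the noise is additive. The estimate holds for all moments of the uniform error in time. It applies to fully coupled reaction-diffusion systems with multiplicative space-time white noise in the slow equation. We also show that the order $1/2$ can fail for coupled systems if the fast equation has neither a non-degenerate noise nor a smoothing semigroup, and we find the sharp order in that generality.
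\end{abstract}

\section{Introduction}
This paper deals with the slow-fast system
\begin{equation}\label{eq:system}
\begin{cases}
dU^\epsilon_t=\big[A_1U^\epsilon_t+F(U^\epsilon_t,V^\epsilon_t)\big]dt+\Sigma(U^\epsilon_t)\,dW^1_t, & U^\epsilon_0=u\in H,\\[2pt]
dV^\epsilon_t=\epsilon^{-1}\big[A_2V^\epsilon_t+G(U^\epsilon_t,V^\epsilon_t)\big]dt+\epsilon^{-1/2}Q_2^{1/2}dW^2_t, & V^\epsilon_0=v\in K,
\end{cases}
\end{equation}
on two Hilbert spaces $H$ and $K$, driven by independent cylindrical Wiener processes $W^1,W^2$. The parameter $\epsilon>0$ measures the separation of the time scales. The system is called fully coupled because $G$ depends on the slow component.

Let $\mu^x$ be the invariant measure of the fast equation with the slow variable frozen at $x$. The averaging principle states that $U^\epsilon$ converges, as $\epsilon\to0$, to the solution of
\begin{equation}\label{eq:averaged}
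dU_t=\big[A_1U_t+\overline F(U_t)\big]dt+\Sigma(U_t)\,dW^1_t,\quad U_0=u,\qquad
\overline F(x)=\int_KF(x,y)\,\mu^x(dy).
\end{equation}
It goes back to Khasminskii \cite{Kh} in finite dimension. For reaction-diffusion systems it was established, without a rate, by Cerrai and Freidlin \cite{CF} and by Cerrai \cite{Ce}, who allows full coupling and multiplicative noise that is not trace class.

The best possible strong order is $1/2$. In infinite dimension it has been reached in two situations.

The first is that of an autonomous fast equation, $G=G(y)$. Br\'ehier \cite{Br20}, continuing \cite{Br12}, obtains the order $1/2$ for smooth coefficients and sufficiently regular trace class noise. For space-time white noise his order is at most $1/4$, and he leaves the coupled case as an open question. De Feo \cite{dF}, using mixing estimates inspired by \cite{CeN}, proves
$\E\sup_{t\le T}|U^\epsilon_t-U_t|^2\le C\epsilon$
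for Lipschitz coefficients and additive noises that may be white. His proof relies on the independence of $V^\epsilon$ and $U$, which is lost when $G$ depends on the slow variable.

The second is that of coupled systems with spatially regular noise. Wang and Roberts \cite{WR} treat one-dimensional reaction-diffusion systems of this kind. R\"ockner, Xie and Yang \cite{RXY} assume trace class covariances with $\mathrm{Tr}(-A_1Q_1)<\infty$, and coefficients with two derivatives in the slow variable. Ge, Sun and Xie \cite{GSX} allow multiplicative noise, with Hilbert--Schmidt diffusion coefficients and bounds on derivatives up to order three. (We quote the assumptions of the arXiv versions.) These two papers apply It\^o's formula to the solution of a Poisson equation, and this is what requires regularity of both the coefficients and the slow noise. The same method was recently used in \cite{KM} for finite-dimensional systems with differentiable coefficients and degenerate noise.

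Here we treat full coupling and cylindrical noise together, with coefficients that are only Lipschitz. The roughness of the slow noise is measured by $\gamma_1\in[0,1/2)$, where $\|e^{tA_1}\Sigma(x)\|_{\HS}\lesssim t^{-\gamma_1}$. Space-time white noise on an interval has $\gamma_1=1/4$. Theorem \ref{th:main} gives, for every $p\geq2$,
\begin{equation}\label{eq:intro}
\E\Big[\sup_{t\in[0,T]}|U^\epsilon_t-U_t|^p\Big]\le C\epsilon^{p/2}
\end{equation}
in each of the following cases.
\begin{itemize}
\item $Q_2$ is invertible and the slow noise is additive. Thus the theorem of \cite{dF} holds for fully coupled systems, and without its summability conditions on the eigenvalues of $A_1$.
\item $Q_2$ is invertible and the slow noise is multiplicative with $\gamma_1\le1/4$. This includes multiplicative space-time white noise.
\item $Q_2$ may be degenerate, $\|e^{tA_2}\|_{\HS}$ is integrable near $0$, and the slow noise is additive with a covariance that, for instance, commutes with $A_1$. This covers reaction-diffusion systems in dimensions two and three.
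\end{itemize}
To our knowledge, \eqref{eq:intro} was not known for fully coupled reaction-diffusion systems with space-time white noise in the slow equation, even for additive noise and smooth reaction terms. If neither invertibility nor smoothing is assumed, we obtain the order $1/2-\gamma_1$, and Proposition \ref{prop:sharp} shows that it is sharp.

For multiplicative noise with $\gamma_1>1/4$ and invertible $Q_2$ we obtain the order $1-2\gamma_1$, and we do not know whether it is optimal. We do not cover the H\"older dependence on the fast variable allowed in \cite{RXY}, nor the multiplicative fast noise of \cite{GSX}.

The proof compares $V^\epsilon$ with the fast motion driven by $U$ and then conditions on $W^1$, as is done in \cite{dF}. The centred part of the error has order $1/2$. The coupling creates in addition a bias, because the fast motion lags behind its equilibrium. A direct bound on the bias gives only the H\"older exponent $\alpha=1/2-\gamma_1$ of $U$. Two estimates improve on this. Lemma \ref{lem:scalar} shows that, for additive noise, every \emph{real-valued} Lipschitz function of $U$ is H\"older in time with any exponent $\beta<1/2$, however small $\alpha$ is. For multiplicative noise one can still take $\beta=\alpha$. Lemma \ref{lem:bias} shows that, for invertible $Q_2$, the time integral of the bias has order $\alpha+\beta$.

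Several tools are borrowed. Lemma \ref{lem:scalar} uses the Gaussian interpolation of Slepian and Kahane \cite{Ka}. For stationary reversible diffusions, estimates of that kind are known from the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}. The dyadic argument in Lemma \ref{lem:bias} is modelled on the sewing lemma \cite{Gu,FP}, whose stochastic versions were applied to averaging in \cite{HL,LS}. We also use coupling by change of measure \cite{Wa} and a resampling argument in the style of \cite{Wu}.

Section \ref{sec:setup} contains the assumptions and Section \ref{sec:apriori} some general estimates. Sections \ref{sec:fast} and \ref{sec:averaged} study the fast motion and the averaged equation. The bias is estimated in Section \ref{sec:prelim}. Section \ref{sec:order} contains the main theorem, its sharpness and two applications. Two standard arguments are given in the appendices.

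\section{Setup and assumptions}\label{sec:setup}
The spaces $H,K$ are real and separable, and both norms are written $|\cdot|$. We write $\|\cdot\|$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, and $|\phi|_\infty$ and $[\phi]_{\Lip}$ for the supremum norm and Lipschitz constant of a function. For a random variable $X$ we set $\|X\|_p=(\E|X|^p)^{1/p}$. The time $T>0$ is fixed. The processes $W^1,W^2$ are independent cylindrical Wiener processes on $H,K$ with identity covariance, and $Q_2$ is a bounded non-negative self-adjoint operator on $K$.

\begin{hypothesis}\label{hp:A1}
$A_1$ is self-adjoint, and $A_1e_k=-\nu_ke_k$ for an orthonormal basis $\{e_k\}$ of $H$ and numbers $\nu_k>0$.
\end{hypothesis}
Put $|x|_\theta=|(-A_1)^\theta x|$. By the spectral theorem, for $t,h>0$ and $\theta\ge0$,
\begin{equation}\label{eq:analytic}
\|(-A_1)^\theta e^{tA_1}\|\le C_\theta t^{-\theta},\qquad \|(e^{hA_1}-I)e^{tA_1}\|\le1\wedge\frac ht .
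\end{equation}

\begin{hypothesis}\label{hp:A2}
$A_2$ generates a $C_0$-semigroup on $K$ with $\|e^{tA_2}\|\le e^{-\lambda t}$ for some $\lambda>0$.
\end{hypothesis}

\begin{hypothesis}\label{hp:coef}
There are $L>0$ and $0\le L_G<\lambda$ such that $F\colon H\times K\to H$ and $G\colon H\times K\to K$ satisfy
\begin{align*}
|F(x,y)-F(x',y')|&\le L|x-x'|+L|y-y'|,\\
|G(x,y)-G(x',y')|&\le L|x-x'|+L_G|y-y'|.
\end{align*}
\end{hypothesis}
We set $\delta=(\lambda-L_G)/2$.

\begin{hypothesis}\label{hp:noise}
Each $\Sigma(x)$ is a linear map from a fixed dense subspace of $H$ into $H$, and $e^{tA_1}\Sigma(x)$ extends to a Hilbert--Schmidt operator for $t>0$. There are $\gamma_1,\gamma_2\in[0,1/2)$ and $C>0$ such that
\begin{align*}
\|e^{tA_1}\Sigma(x)\|_{\HS}&\le C(t\wedge1)^{-\gamma_1}(1+|x|),\\
\|e^{tA_1}(\Sigma(x)-\Sigma(x'))\|_{\HS}&\le C(t\wedge1)^{-\gamma_1}|x-x'|,\\
\|e^{tA_2}Q_2^{1/2}\|_{\HS}&\le C(t\wedge1)^{-\gamma_2}.
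\end{align*}
\end{hypothesis}
We call the slow noise \emph{additive} if $\Sigma\equiv Q_1^{1/2}$ for a bounded non-negative self-adjoint operator $Q_1$. In that case we sometimes ask that $Q_1$ preserve $D((-A_1)^{1/2})$ and that
\begin{equation}\label{eq:Q1}
|Q_1x|_{1/2}\le C\big(|x|+|x|_{1/2}\big).
\end{equation}
This is true if $Q_1$ commutes with $e^{tA_1}$.

Hypotheses \ref{hp:A1}--\ref{hp:noise} are always in force. The next two are assumed only where stated.

\begin{hypothesis}\label{hp:inv}
$Q_2$ has a bounded inverse.
\end{hypothesis}

\begin{hypothesis}\label{hp:smooth}
$\int_0^1\|e^{tA_2}\|_{\HS}\,dt<\infty$.
\end{hypothesis}

\begin{remark}\label{rem:hyp}
Under Hypothesis \ref{hp:inv}, the identity $e^{tA_2}=e^{tA_2/2}(e^{tA_2/2}Q_2^{1/2})Q_2^{-1/2}$ gives
\begin{equation}\label{eq:HSA2}
\|e^{tA_2}\|_{\HS}\le C(t\wedge1)^{-\gamma_2}e^{-\delta t},
\end{equation}
so Hypothesis \ref{hp:smooth} holds. Hypotheses \ref{hp:A2} and \ref{hp:smooth} give $\int_0^\infty(1+t)\|e^{tA_2}\|_{\HS}dt<\infty$. The setting of \cite{dF} is that of Hypotheses \ref{hp:A1}--\ref{hp:inv}, with additive noise, $G=G(y)$, and two summability conditions on $\{\nu_k\}$.
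\end{remark}

The usual fixed point argument (see \cite[Chapter 7]{DZ} and Lemma \ref{lem:conv} below) shows that \eqref{eq:system} has a unique mild solution, which lies in $L^p(\Omega;C([0,T];H\times K))$ for all $p<\infty$. Constants $C$ may depend on $T$, on the data in the hypotheses and on the exponents involved. They never depend on $\epsilon$, $u$ or $v$.

\section{A priori estimates}\label{sec:apriori}
We begin with two bounds for convolutions with $e^{tA_1}$.

\begin{lemma}\label{lem:conv}
Let $X_t=\int_0^te^{(t-s)A_1}\Psi_s\,dW^1_s$, where $\Psi$ is predictable and $\|e^{tA_1}\Psi_s\|_{\HS}\le t^{-\gamma_1}\psi_s$ for $0<t\le T$. Let $p\ge2$.
\begin{enumerate}
\item[(i)] If $\theta\ge0$ and $\theta+1/p<1/2-\gamma_1$, then $\E\sup_{t\le\tau}|X_t|_\theta^p\le C\int_0^\tau\E\psi_s^p\,ds$ for $\tau\le T$.
\item[(ii)] $\|X_t-X_s\|_p\le C(t-s)^{1/2-\gamma_1}\sup_r\|\psi_r\|_p$ for $0\le s\le t\le T$.
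\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\theta+1/p<\eta<1/2-\gamma_1$. The factorization formula \cite[Section 5.3]{DZ} reads
\[
X_t=\frac{\sin\pi\eta}{\pi}\int_0^t(t-r)^{\eta-1}e^{(t-r)A_1}Z_r\,dr,\qquad
Z_r=\int_0^r(r-s)^{-\eta}e^{(r-s)A_1}\Psi_s\,dW^1_s.
\]
H\"older's inequality and \eqref{eq:analytic} give $\sup_{t\le\tau}|X_t|_\theta^p\le C\int_0^\tau|Z_r|^pdr$. Burkholder's inequality gives $\E|Z_r|^p\le C\E(\int_0^r(r-s)^{-2\eta-2\gamma_1}\psi_s^2ds)^{p/2}$. Now (i) follows from Young's convolution inequality.

For (ii), put $h=t-s$ and split the stochastic integral at time $s$. By Burkholder's and Minkowski's inequalities and \eqref{eq:analytic},
\[
\|X_t-X_s\|_p^2\le C\sup_r\|\psi_r\|_p^2\Big(\int_0^hr^{-2\gamma_1}dr+\int_0^\infty\Big(1\wedge\frac hr\Big)^2r^{-2\gamma_1}dr\Big).
\]
The bracket equals $Ch^{1-2\gamma_1}$.
\end{proof}

\begin{lemma}\label{lem:kolm}
Let $\theta\ge0$ and $p>2$ satisfy $\theta+1/p<1/2$. Let $\zeta$ be a continuous $H$-valued process with $\|\int_a^b\zeta_sds\|_p\le N(b-a)^{1/2}$ for $0\le a\le b\le T$. Then
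\[
\Big\|\sup_{t\le T}\Big|\int_0^te^{(t-s)A_1}\zeta_s\,ds\Big|_\theta\Big\|_p\le CN.
\]
\end{lemma}
\begin{proof}
Let $I_t=\int_0^t\zeta_sds$ and $\theta<\eta<1/2-1/p$. By Kolmogorov's criterion, the $\eta$-H\"older seminorm of $I$ has $L^p$ norm at most $CN$. Integration by parts gives
\[
\int_0^te^{(t-s)A_1}\zeta_s\,ds=e^{tA_1}I_t-\int_0^tA_1e^{(t-s)A_1}(I_t-I_s)\,ds,
\]
and \eqref{eq:analytic} concludes the proof.
\end{proof}

Dissipativity enters through the following comparison.

\begin{lemma}\label{lem:volterra}
Let $f,g\ge0$ be measurable on $(-\infty,t_0]$, with $\sup_te^{-\delta|t|}f(t)<\infty$. If $f(t)\le g(t)+L_G\int_{-\infty}^te^{-\lambda(t-s)}f(s)ds$ for all $t\le t_0$, then
\[
f(t)\le g(t)+L_G\int_{-\infty}^te^{-2\delta(t-s)}g(s)\,ds.
\]
\end{lemma}
\begin{proof}
For the norm $\sup_te^{-\delta|t|}|f(t)|$, the integral operator in the assumption has norm at most $L_G/(\lambda-\delta)<1$. Its $n$-th power has kernel $L_G^nr^{n-1}e^{-\lambda r}/(n-1)!$, and these kernels sum to $L_Ge^{-2\delta r}$. Iterating the assumption gives the claim.
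\end{proof}
The lemma also applies on bounded intervals, after extension by zero. We use it together with the identity $e^{-\lambda t}+L_G\int_0^te^{-2\delta(t-s)}e^{-\lambda s}ds=e^{-2\delta t}$.

Finally, for a $K$-valued random variable $X$ and $q\ge2$, define the weak moment
\[
\|X\|_{q,*}=\sup_{k\in K,\ |k|\le1}\|\langle X,k\rangle\|_q\le\|X\|_q .
\]
A Hilbert--Schmidt operator $S$ turns weak moments into strong ones. Indeed, if $\{k_i\}$ is an orthonormal basis of $K$, Minkowski's inequality in $L^{q/2}$ gives
\begin{equation}\label{eq:weakstrong}
\|SX\|_q^2\le\sum_i\|\langle X,S^*k_i\rangle\|_q^2\le\|S\|_{\HS}^2\|X\|_{q,*}^2 .
\end{equation}

\section{Fast motion}\label{sec:fast}
In this section time runs on the fast scale. Let $w$ be a two-sided cylindrical Wiener process on $K$, and write $\E_w$ for integration over $w$ only. The process
\[
\Gamma_t=\int_{-\infty}^te^{(t-s)A_2}Q_2^{1/2}dw_s
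\]
is stationary and Gaussian. By factorization it is continuous and $\E\sup_{[0,1]}|\Gamma|<\infty$. Hence $\sup_te^{-\delta|t|}|\Gamma_t|<\infty$ almost surely.

For a bounded continuous path $\xi\colon\R\to H$ consider
\begin{equation}\label{eq:fast}
dy_t=\big[A_2y_t+G(\xi_t,y_t)\big]dt+Q_2^{1/2}dw_t .
\end{equation}
The contraction principle in the weighted norm of Lemma \ref{lem:volterra} gives a unique continuous solution, with finite weighted norm, of
\begin{equation}\label{eq:Y}
Y^\xi_t=\int_{-\infty}^te^{(t-s)A_2}G(\xi_s,Y^\xi_s)\,ds+\Gamma_t,\qquad t\in\R .
\end{equation}
It is defined for all $\xi$ on a single event of probability one. It is adapted to the increments of $w$, is jointly measurable in $(\xi,w)$, and is a mild solution of \eqref{eq:fast} on every interval. We write $Y^x$ when $\xi\equiv x$. Lemma \ref{lem:volterra} gives
\begin{equation}\label{eq:Ylip}
\|Y^\xi_t\|_p\le C(1+|\xi|_\infty),\qquad
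|Y^\xi_t-Y^\eta_t|\le L\int_{-\infty}^te^{-2\delta(t-s)}|\xi_s-\eta_s|\,ds .
\end{equation}

Let $P^x_\tau$ be the transition semigroup of \eqref{eq:fast} for $\xi\equiv x$, acting on $H$-valued functions. Applying Lemma \ref{lem:volterra} to the solutions started at $z$ and $z+k$, we get
\begin{equation}\label{eq:contr}
|P^x_\tau\psi(z+k)-P^x_\tau\psi(z)|\le[\psi]_{\Lip}\,N_\tau(k),
\end{equation}
where
\[
N_\tau(k)=|e^{\tau A_2}k|+L_G\int_0^\tau e^{-2\delta(\tau-\sigma)}|e^{\sigma A_2}k|\,d\sigma\le e^{-2\delta\tau}|k| .
\]
The process $Y^x$ is stationary, and by \eqref{eq:contr} its marginal law $\mu^x$ is the only invariant measure of $P^x_\tau$.

The first lemma controls fluctuations around the mean. It needs no regularity of the path.

\begin{lemma}\label{lem:fluct}
Let $p\ge2$, $\rho\in[0,1/2]$ and $I=\int_a^bF(\xi_t,Y^\xi_t)\,dt$. Then $\|I-\E_wI\|_p\le C(b-a)^{1-\rho}$, with $C$ independent of $\xi$, $a$ and $b$.
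\end{lemma}
\begin{proof}
For $j\in\mathbb Z$, let $\mathcal G_j$ be generated by the increments of $w$ up to time $j$, and put $D_j=\E[I|\mathcal G_{j+1}]-\E[I|\mathcal G_j]$. By the zero-one law and martingale convergence, $I-\E_wI=\sum_jD_j$ in $L^p$.

Use a superscript $(j)$ when the increments of $w$ on $[j,j+1]$ are replaced by an independent copy. Then $D_j=\E[I-I^{(j)}|\mathcal G_{j+1}]$. We have $\|\Gamma_t-\Gamma^{(j)}_t\|_p\le Ce^{-\lambda(t-j)}1_{t\ge j}$. By Lemma \ref{lem:volterra}, $\|Y^\xi_t-Y^{\xi,(j)}_t\|_p\le Ce^{-2\delta(t-j)}1_{t\ge j}$. Therefore
\[
\|D_j\|_p\le Cc_j,\qquad c_j=\int_a^be^{-2\delta(t-j)}1_{t\ge j}\,dt .
\]
Now $\sup_jc_j\le C(1\wedge(b-a))\le C(b-a)^{1-2\rho}$ and $\sum_jc_j\le C(b-a)$. Burkholder's inequality for Hilbert-valued martingales gives $\|I-\E_wI\|_p^2\le C\sum_jc_j^2\le C(b-a)^{2-2\rho}$.
\end{proof}

With non-degenerate noise, laws can be compared on test functions that are only measurable. Put
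\[
d_t(\xi,\eta)=\Big(\int_{-\infty}^te^{-2\delta(t-s)}|\xi_s-\eta_s|^2ds\Big)^{1/2}.
\]

\begin{lemma}\label{lem:girsanov}
Assume Hypothesis \ref{hp:inv}, and let $\psi\colon K\to H$ be Borel with at most linear growth. Then
\begin{equation}\label{eq:hell}
|\E_w\psi(Y^\xi_t)-\E_w\psi(Y^\eta_t)|\le C\,d_t(\xi,\eta)\big(\E_w|\psi(Y^\xi_t)|^2+\E_w|\psi(Y^\eta_t)|^2\big)^{1/2}.
\end{equation}
If $\psi$ is bounded, then $[P^x_\tau\psi]_{\Lip}\le C(\tau\wedge1)^{-1/2}|\psi|_\infty$. The constants depend only on $L,L_G,\lambda$ and $\|Q_2^{-1}\|$.
\end{lemma}
The proof is in Appendix \ref{app:girsanov}.

For the rest of this section we suppose that
\begin{equation}\label{eq:C2}
\text{$F$ and $G$ are $C^2$ in $y$, with $D^2_yF$ and $D^2_yG$ bounded on $H\times K$.}
\end{equation}
No constant will depend on these bounds, and \eqref{eq:C2} will be removed by approximation. Define
\[
\Theta_\tau(x,z)=D_z\big[P^x_\tau F(x,\cdot)\big](z)\colon K\to H .
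\]
By the differentiability of mild solutions with respect to the initial datum, this derivative exists and $(\tau,z,k)\mapsto\Theta_\tau(x,z)k$ is continuous. By \eqref{eq:contr},
\begin{equation}\label{eq:Thetabd}
\|\Theta_\tau(x,z)\|\le Le^{-2\delta\tau}.
\end{equation}
The following perturbation formula is proved in Appendix \ref{app:duhamel}.

\begin{lemma}\label{lem:duhamel}
Assume \eqref{eq:C2}. Let $x\in H$, and let $y$ be an adapted solution of \eqref{eq:fast} on $[r_0,t]$ with $\E_w|y_{r_0}|<\infty$. Then
\[
\E_wF(x,y_t)-\E_w\big[P^x_{t-r_0}F(x,\cdot)(y_{r_0})\big]
=\int_{r_0}^t\E_w\big[\Theta_{t-r}(x,y_r)\big(G(\xi_r,y_r)-G(x,y_r)\big)\big]dr .
\]
\end{lemma}

We next show that $\Theta$ is Lipschitz in $x$, and that its action on a random vector is controlled by weak moments. Set
\[
n(\tau)=(\tau\wedge1)^{-1/2-\gamma_2}e^{-\delta\tau/2}.
\]
Since $\gamma_2<1/2$, we have $\int_0^\infty(1+\tau)n(\tau)\,d\tau<\infty$.

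\begin{lemma}\label{lem:Theta}
Assume Hypothesis \ref{hp:inv} and \eqref{eq:C2}. There are seminorms $\mathcal N_\tau$ on $K$ such that, for all $x,x'\in H$ and $z,k\in K$,
\[
|\Theta_\tau(x,z)k|\le\mathcal N_\tau(k),\qquad|\Theta_\tau(x,z)k-\Theta_\tau(x',z)k|\le|x-x'|\,\mathcal N_\tau(k).
\]
Moreover $\|\mathcal N_\tau(X)\|_q\le Cn(\tau)\|X\|_{q,*}$ for every $K$-valued random variable $X$ and every $q\ge2$.
\end{lemma}
\begin{proof}
Put $\widetilde N_\tau=(\tau\wedge1)^{-1/2}N_{\tau/2}$. For bounded $\psi$, apply \eqref{eq:contr} to $P^x_{\tau/2}\psi$ and use Lemma \ref{lem:girsanov}. This gives
\begin{equation}\label{eq:sf}
|P^x_\tau\psi(z+k)-P^x_\tau\psi(z)|\le C|\psi|_\infty\widetilde N_\tau(k).
\end{equation}
Lemma \ref{lem:duhamel}, with the constant path $x$ and the frozen point $x'$, gives
\[
P^x_\tau F(x,\cdot)-P^{x'}_\tau F(x',\cdot)
=P^x_\tau\big[F(x,\cdot)-F(x',\cdot)\big]
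+\int_0^\tau P^x_\sigma\big[\Theta_{\tau-\sigma}(x',\cdot)(G(x,\cdot)-G(x',\cdot))\big]d\sigma .
\]
The functions in square brackets are bounded by $L|x-x'|$ and $L^2e^{-2\delta(\tau-\sigma)}|x-x'|$ respectively. We take difference quotients in $z$ and use \eqref{eq:contr} and \eqref{eq:sf}. The two pointwise bounds follow, with
\[
\mathcal N_\tau=C\Big(N_\tau+\widetilde N_\tau+\int_0^\tau e^{-2\delta(\tau-\sigma)}\widetilde N_\sigma\,d\sigma\Big).
\]

For $0\le c<1$ and $0\le\kappa\le\delta$ we have $\int_0^\tau e^{-2\delta(\tau-\sigma)}(\sigma\wedge1)^{-c}e^{-\kappa\sigma}d\sigma\le Ce^{-\kappa\tau}$. Together with \eqref{eq:weakstrong} and \eqref{eq:HSA2}, this gives $\|N_\tau(X)\|_q\le C(\tau\wedge1)^{-\gamma_2}e^{-\delta\tau}\|X\|_{q,*}$. Hence $\|\widetilde N_\tau(X)\|_q\le Cn(\tau)\|X\|_{q,*}$, and the same integral bound gives the estimate for $\mathcal N_\tau$.
\end{proof}

\section{Averaged equation}\label{sec:averaged}
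Since $\overline F(x)=\E_wF(x,Y^x_0)$, the function $\overline F$ is Lipschitz by \eqref{eq:Ylip}. So \eqref{eq:averaged} has a unique mild solution $U$, which is a measurable function of $W^1$. Lemma \ref{lem:conv}(i) and Gronwall's lemma give, for all $p\ge2$,
\begin{equation}\label{eq:Umom}
\Big\|\sup_{t\le T}|U_t|\Big\|_p\le C(1+|u|).
\end{equation}
We need two estimates on the increments of $U$. Both are stated in terms of $(t-s)/t$. This quantity is invariant under rescaling of time, and it allows any initial datum $u\in H$.

\begin{lemma}\label{lem:strong}
For $p\ge2$ and $0\le s<t\le T$,
\[
\|U_t-U_s\|_p\le C(1+|u|)\Big(\frac{t-s}t\Big)^{1/2-\gamma_1}.
\]
\end{lemma}
\begin{proof}
Let $h=t-s$. By \eqref{eq:analytic}, $|e^{tA_1}u-e^{sA_1}u|\le2|u|h/t$. By \eqref{eq:analytic} and \eqref{eq:Umom}, the increment of the drift convolution has $L^p$ norm at most
\[
C(1+|u|)\Big(h+\int_0^T\Big(1\wedge\frac hr\Big)dr\Big)\le C(1+|u|)h^{1/2}.
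\]
The stochastic convolution is covered by Lemma \ref{lem:conv}(ii). It remains to note that $h\le Th/t$.
\end{proof}

For additive noise, real-valued functions of $U$ are more regular than $U$ itself.

\begin{lemma}\label{lem:scalar}
Let the slow noise be additive, $p\ge2$ and $0<\beta<1/2$. For every Lipschitz $\phi\colon H\to\R$ and $0\le s<t\le T$,
\[
\|\phi(U_t)-\phi(U_s)\|_p\le C(1+|u|)[\phi]_{\Lip}\Big(\frac{t-s}t\Big)^{\beta}.
\]
If \eqref{eq:Q1} holds, one may take $\beta=1/2$.
\end{lemma}
\begin{proof}
Let $[\phi]_{\Lip}\le1$ and $h=t-s$. If $h\ge s$, the claim follows from \eqref{eq:Umom}. So assume $h<s$, which gives $h/s\le2h/t$. By continuity we may take $h/s$ rational.

We may also assume that $H$ is finite-dimensional and that $\overline F,\phi$ are $C^2$ with bounded first and second derivatives. Indeed, let $\Pi_n$ be the projection on $\mathrm{span}(e_1,\dots,e_n)$. Replace $u,\overline F,Q_1$ by $\Pi_nu,\Pi_n\overline F,\Pi_nQ_1\Pi_n$, and then mollify the drift and $\phi$. By Gronwall's lemma the approximations converge in law. The constants $C$ below depend only on $T,p,\beta$, on bounds for $[\overline F]_{\Lip}$, $|\overline F(0)|$ and $\|Q_1\|$, and on the constants in Hypothesis \ref{hp:noise} and \eqref{eq:Q1}. All of these are uniform along the approximation. We write $B$ for the driving Brownian motion.

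\emph{Step 1: shifting the noise.} Let $U'$ be the solution started at $u$ and driven by $B'_r=B_{r+h}-B_h$. The process $U_{h+r}$ is driven by the same noise and starts at $U_h$. By the mild formula, \eqref{eq:analytic} and Hypothesis \ref{hp:noise}, for $0<r\le T$,
\[
\|e^{rA_1}(U_h-u)\|_p\le\Big(1\wedge\frac hr\Big)|u|+Ch(1+|u|)+Ch^{1/2}r^{-\gamma_1}\le C(1+|u|)\Big(\frac hr\Big)^{1/2}.
\]
Gronwall's lemma gives $\|U_t-U'_s\|_p\le C(1+|u|)(h/s)^{1/2}$. It therefore suffices to prove
\begin{equation}\label{eq:subg}
\E\exp\big(\kappa(\phi(U_s)-\phi(U'_s))\big)\le\exp(C\kappa^2h^{2\beta}),\qquad\kappa\in\R,
\end{equation}
since this implies $\|\phi(U_s)-\phi(U'_s)\|_p\le Ch^\beta$.

\emph{Step 2: a deterministic estimate.} For $f\in L^2(0,s;H)$, let $x$ solve
\[
\dot x=A_1x+\overline F(x)+Q_1^{1/2}f,\qquad x_0=u,
\]
and put $\Phi(f)=\phi(x_s)$. Then $\nabla\Phi(f)=Q_1^{1/2}z$, where $z$ solves the adjoint equation
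\[
-\dot z_r=A_1z_r+D\overline F(x_r)^*z_r,\qquad z_s=\nabla\phi(x_s).
\]
The energy identity and the variation of constants formula give, uniformly in $f$,
\begin{equation}\label{eq:adj}
\sup_r|z_r|^2+\int_0^s|z_r|_{1/2}^2\,dr\le C,\qquad|z_r-e^{hA_1}z_{r+h}|\le Ch .
\end{equation}
For $\beta<1/2$ they also give $|z_r|_{2\beta}\le C(s-r)^{-2\beta}$.

Consider the bilinear form
\[
\mathcal E(f,g)=\int_0^s\langle f_r,g_r\rangle\,dr-\int_0^{s-h}\langle f_{r+h},g_r\rangle\,dr .
\]
Let $z,\tilde z$ correspond to any two functions $f,\tilde f$. By \eqref{eq:adj},
\[
|\mathcal E(\nabla\Phi(f),\nabla\Phi(\tilde f))|\le Ch+\int_0^{s-h}\big|\langle(e^{hA_1}-I)z_{r+h},Q_1\tilde z_r\rangle\big|\,dr .
\]
If $\beta<1/2$, the integrand is at most $Ch^{2\beta}|z_{r+h}|_{2\beta}\le Ch^{2\beta}(s-h-r)^{-2\beta}$. If \eqref{eq:Q1} holds, we bound it instead by $h|z_{r+h}|_{1/2}|Q_1\tilde z_r|_{1/2}$, whose integral is at most $Ch$ by \eqref{eq:adj}. In both cases,
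\begin{equation}\label{eq:form}
|\mathcal E(\nabla\Phi(f),\nabla\Phi(\tilde f))|\le Ch^{2\beta}\qquad\text{for all }f,\tilde f .
\end{equation}

\emph{Step 3: Gaussian interpolation.} Choose a mesh $\Delta$ dividing both $s$ and $h$. Let $\mathcal S\subset L^2(0,s;H)$ be the finite-dimensional space of step functions on this mesh, and $\Pi$ the orthogonal projection on it. The functions $z$ are Lipschitz in time, uniformly in $f$. So \eqref{eq:form} holds for $\Pi\nabla\Phi$ with right-hand side $Ch^{2\beta}+C'\Delta$, where $C'$ may depend on the dimension but not on $\Delta$.

Let $X,X'$ be the time derivatives of the polygonal interpolations of $B,B'$ on $[0,s]$. They are jointly Gaussian, each is a standard Gaussian vector of $\mathcal S$, and
\[
\E\langle X,f\rangle\langle X',g\rangle=\langle f,g\rangle-\mathcal E(f,g),\qquad f,g\in\mathcal S .
\]
Take an independent standard Gaussian vector $\widetilde X$ of $\mathcal S$. For $\vartheta\in[0,1]$ set
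\[
X_\vartheta=\sqrt\vartheta X+\sqrt{1-\vartheta}\,\widetilde X,\qquad
X'_\vartheta=\sqrt\vartheta X'+\sqrt{1-\vartheta}\,\widetilde X,\qquad
R_\vartheta=e^{\kappa(\Phi(X_\vartheta)-\Phi(X'_\vartheta))}.
\]
The covariances of $X_\vartheta$ and of $X'_\vartheta$ do not depend on $\vartheta$, and their cross-covariance is $\langle f,g\rangle-\vartheta\mathcal E(f,g)$. In the Gaussian integration by parts formula only the mixed second derivatives therefore remain:
\[
\frac d{d\vartheta}\E R_\vartheta=\kappa^2\,\E\big[R_\vartheta\,\mathcal E\big(\Pi\nabla\Phi(X_\vartheta),\Pi\nabla\Phi(X'_\vartheta)\big)\big]\le\kappa^2(Ch^{2\beta}+C'\Delta)\,\E R_\vartheta .
\]
Since $R_0=1$, we get $\E R_1\le\exp(\kappa^2(Ch^{2\beta}+C'\Delta))$.

The solution depends continuously on the driving path in the uniform norm. Hence $\Phi(X)\to\phi(U_s)$ and $\Phi(X')\to\phi(U'_s)$ almost surely as $\Delta\to0$. Fatou's lemma gives \eqref{eq:subg}.
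\end{proof}

\section{Preliminary results}\label{sec:prelim}
We now drive the fast motion by a random path. Fix $p\ge2$, $q=2p$ and $\alpha,\beta\in(0,1/2]$. Let $\xi$ be a process independent of $w$, with bounded continuous paths and with $\xi_t=u$ for $t\le0$. Assume that for some $M\ge1$, all $0\le s<t$ and all Lipschitz $\phi\colon H\to\R$,
\begin{equation}\label{eq:reg}
\|\xi_t-\xi_s\|_q\le M\Big(\frac{t-s}t\Big)^\alpha,\qquad
\|\phi(\xi_t)-\phi(\xi_s)\|_q\le M[\phi]_{\Lip}\Big(\frac{t-s}t\Big)^\beta .
\end{equation}
Then \eqref{eq:reg} holds also for $s<0<t$, and $\|\xi_t-\xi_s\|_q\le2M$ for all $s,t\in\R$.

In this section $\|\cdot\|_q$ refers to both $\xi$ and $w$. The symbol $Y^{\xi_t}$ means $Y^x$ evaluated at $x=\xi_t$, whereas $Y^\xi$ is driven by the whole path. Our aim is to estimate the bias
\[
m_t=\E_wF(\xi_t,Y^\xi_t)-\overline F(\xi_t)=\E_w\big[F(\xi_t,Y^\xi_t)-F(\xi_t,Y^{\xi_t}_t)\big].
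\]
First we show that a smoothing fast equation inherits the exponent $\beta$ in the strong norm.

\begin{lemma}\label{lem:track}
Assume Hypothesis \ref{hp:smooth}. Let $t>0$, $s\le t$ and $r\in\R$, and let $Z$ be any $K$-valued random variable. Then
\begin{align}
\|Y^{\xi_s}_r-Y^{\xi_t}_r\|_q&\le CM\Big(\frac{t-s}t\Big)^\beta,\label{eq:tr1}\\
\|G(\xi_s,Z)-G(\xi_t,Z)\|_{q,*}&\le CM\Big(\frac{t-s}t\Big)^\beta+2L_G\|Z-Y^{\xi_t}_r\|_q,\label{eq:tr2}\\
\|Y^\xi_s-Y^{\xi_t}_s\|_q&\le CM\Big(\frac{1+t-s}t\Big)^\beta.\label{eq:tr3}
\end{align}
\end{lemma}
\begin{proof}
Put $g_r(x)=G(x,Y^x_r)$. This random function is independent of $\xi$, and by \eqref{eq:Ylip} it has a deterministic Lipschitz bound. For fixed $w$ and $|k|\le1$, apply \eqref{eq:reg} to $\phi=\langle g_r(\cdot),k\rangle$, and then integrate over $w$. We obtain
\begin{equation}\label{eq:gweak}
\|g_r(\xi_s)-g_r(\xi_t)\|_{q,*}\le CM\Big(\frac{t-s}t\Big)^\beta .
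\end{equation}
By \eqref{eq:Y}, $Y^{\xi_s}_r-Y^{\xi_t}_r=\int_{-\infty}^re^{(r-\sigma)A_2}(g_\sigma(\xi_s)-g_\sigma(\xi_t))\,d\sigma$. So \eqref{eq:tr1} follows from \eqref{eq:weakstrong} and Remark \ref{rem:hyp}.

Next,
\[
G(\xi_s,Y^{\xi_t}_r)-G(\xi_t,Y^{\xi_t}_r)=\big[g_r(\xi_s)-g_r(\xi_t)\big]+\big[G(\xi_s,Y^{\xi_t}_r)-G(\xi_s,Y^{\xi_s}_r)\big].
\]
Thus \eqref{eq:gweak} and \eqref{eq:tr1} prove \eqref{eq:tr2} for $Z=Y^{\xi_t}_r$. The Lipschitz continuity of $G$ gives the general case.

Finally fix $t$ and let $f(s)=\|Y^\xi_s-Y^{\xi_t}_s\|_q$, which is bounded by \eqref{eq:Ylip}. In \eqref{eq:Y}, add and subtract $G(\xi_r,Y^{\xi_t}_r)$. By \eqref{eq:weakstrong} and \eqref{eq:tr2},
\[
f(s)\le L_G\int_{-\infty}^se^{-\lambda(s-r)}f(r)\,dr+CM\int_{-\infty}^s\|e^{(s-r)A_2}\|_{\HS}\Big(\frac{t-r}t\Big)^\beta dr .
\]
Since $1+t-r\le(1+t-s)(1+s-r)$, the last term is at most $CM((1+t-s)/t)^\beta$. The same inequality and Lemma \ref{lem:volterra} give \eqref{eq:tr3}.
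\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lem:bias}
The bound
\begin{equation}\label{eq:bias}
\Big\|\int_a^bm_t\,dt\Big\|_p\le CM^2(b-a)^{1-\rho},\qquad0\le a\le b,
\end{equation}
holds
\begin{enumerate}
\item[(i)] with $\rho=\alpha$;
\item[(ii)] with $\rho=\beta$, under Hypothesis \ref{hp:smooth};
\item[(iii)] with $\rho=\alpha+\beta$, under Hypothesis \ref{hp:inv}, provided $\alpha+\beta<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use repeatedly that $\int_a^bt^{-\rho}dt\le C(b-a)^{1-\rho}$. We have $\|m_t\|_p\le L\|Y^\xi_t-Y^{\xi_t}_t\|_p$. This is at most $CMt^{-\alpha}$ by \eqref{eq:Ylip} and \eqref{eq:reg}. Under Hypothesis \ref{hp:smooth} it is at most $CMt^{-\beta}$ by \eqref{eq:tr3}. This proves (i) and (ii). We turn to (iii).

\emph{Step 1: reduction to \eqref{eq:C2}.} Let $\pi_j$ be finite rank orthogonal projections of $K$ increasing to the identity. Let $\chi_j$ be a smooth probability density on $\pi_jK$, supported in the ball of radius $1/j$. Put
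\[
G_j(x,y)=\int_{\pi_jK}G(x,\pi_jy+z)\chi_j(z)\,dz,
\]
and define $F_j$ likewise. These functions satisfy \eqref{eq:C2}, and Hypothesis \ref{hp:coef} with the same constants. Moreover $|F_j-F|+|G_j-G|\le C(|y-\pi_jy|+1/j)$. By Lemma \ref{lem:volterra}, the corresponding solutions of \eqref{eq:Y} satisfy
\[
|Y^{j,\xi}_t-Y^\xi_t|\le C\int_{-\infty}^te^{-2\delta(t-s)}\big(|Y^\xi_s-\pi_jY^\xi_s|+1/j\big)ds,
\]
and similarly for constant paths. So for each path $\xi$ the corresponding biases converge to $m_t$, boundedly in $t$. The constants below depend on $F,G$ only through $L,L_G$. By Fatou's lemma we may assume \eqref{eq:C2}.

\emph{Step 2: the leading term.} Apply Lemma \ref{lem:duhamel} with $y=Y^\xi$ and $x=\xi_t$, and let $r_0\to-\infty$. By \eqref{eq:contr} and \eqref{eq:Ylip}, the subtracted term tends to $\overline F(\xi_t)$. Hence
\[
m_t=\int_0^\infty\E_w\psi_{t,\tau}(Y^\xi_{t-\tau})\,d\tau,\qquad
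\psi_{t,\tau}(z)=\Theta_\tau(\xi_t,z)\big(G(\xi_{t-\tau},z)-G(\xi_t,z)\big).
\]
For $x,x_1,x_2\in H$ define
\[
\Lambda_\tau(x;x_1,x_2)=\int_K\Theta_\tau(x,z)\big(G(x_1,z)-G(x_2,z)\big)\mu^x(dz).
\]
Then
\begin{equation}\label{eq:split}
m_t=\int_0^\infty\big[\Lambda_\tau(\xi_t;\xi_{t-\tau},\xi_t)+R_{t,\tau}\big]d\tau,\qquad
R_{t,\tau}=\E_w\psi_{t,\tau}(Y^\xi_{t-\tau})-\E_w\psi_{t,\tau}(Y^{\xi_t}_{t-\tau}).
\end{equation}
We estimate $R_{t,\tau}$ by \eqref{eq:hell}, for each fixed path $\xi$ and with the constant path $\eta\equiv\xi_t$. By \eqref{eq:reg} and Minkowski's inequality,
\[
\|d_{t-\tau}(\xi,\eta)\|_q\le CM\Big(\frac{1+\tau}t\Big)^\alpha .
\]
Let $Z$ be $Y^\xi_{t-\tau}$ or $Y^{\xi_t}_{t-\tau}$. Lemma \ref{lem:Theta}, \eqref{eq:tr2} and \eqref{eq:tr3} give
\[
\|\psi_{t,\tau}(Z)\|_q\le Cn(\tau)\|G(\xi_{t-\tau},Z)-G(\xi_t,Z)\|_{q,*}\le CMn(\tau)\Big(\frac{1+\tau}t\Big)^\beta .
\]
Since $q=2p$, H\"older's and Jensen's inequalities yield
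\begin{equation}\label{eq:rem}
\|R_{t,\tau}\|_p\le CM^2n(\tau)(1+\tau)^\rho\,t^{-\rho}.
\end{equation}

\emph{Step 3: the leading term is almost additive.} Fix $\tau$, and put $\mathcal A_{s,t}=\Lambda_\tau(\xi_t;\xi_s,\xi_t)$ for real $s\le t$. By \eqref{eq:Thetabd},
\begin{equation}\label{eq:Abd}
\|\mathcal A_{s,t}\|_p\le CMn(\tau).
\end{equation}
Let $t,h>0$, $r=t-h$ and $s=t-2h$, and write $g(z)=G(\xi_s,z)-G(\xi_r,z)$. Then
\begin{align*}
\mathcal A_{s,t}-\mathcal A_{s,r}-\mathcal A_{r,t}&=\Lambda_\tau(\xi_t;\xi_s,\xi_r)-\Lambda_\tau(\xi_r;\xi_s,\xi_r)\\
&=\int_K\big(\Theta_\tau(\xi_t,z)-\Theta_\tau(\xi_r,z)\big)g(z)\,\mu^{\xi_t}(dz)
+\int_K\Theta_\tau(\xi_r,z)g(z)\,(\mu^{\xi_t}-\mu^{\xi_r})(dz).
\end{align*}
By Lemma \ref{lem:Theta}, and by \eqref{eq:hell} for constant paths, the norm of this vector is at most
\[
C|\xi_t-\xi_r|\Big(\E_w\mathcal N_\tau\big(g(Y^{\xi_t}_0)\big)^2+\E_w\mathcal N_\tau\big(g(Y^{\xi_r}_0)\big)^2\Big)^{1/2}.
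\]
Let $Z$ be $Y^{\xi_t}_0$ or $Y^{\xi_r}_0$. Adding and subtracting $G(\xi_t,Z)$, we get $\|g(Z)\|_{q,*}\le CM(h/t)^\beta$ from \eqref{eq:tr2} and \eqref{eq:tr1}. With \eqref{eq:reg}, Lemma \ref{lem:Theta} and H\"older's inequality we conclude that
\begin{equation}\label{eq:defect}
\|\mathcal A_{t-2h,t}-\mathcal A_{t-2h,t-h}-\mathcal A_{t-h,t}\|_p\le CM^2n(\tau)\,(h/t)^\rho .
\end{equation}

\emph{Step 4: summation over scales.} Keep $\tau$ fixed and set $J_\tau(h)=\int_a^b\mathcal A_{t-h,t}\,dt$. Then
\[
J_\tau(2h)-2J_\tau(h)=\int_a^b\big(\mathcal A_{t-2h,t}-\mathcal A_{t-2h,t-h}-\mathcal A_{t-h,t}\big)dt+\Big(\int_{a-h}^{b-h}-\int_a^b\Big)\mathcal A_{t-h,t}\,dt .
\]
The symmetric difference of the last two intervals has measure $2(h\wedge(b-a))\le2h^\rho(b-a)^{1-\rho}$. So \eqref{eq:Abd} and \eqref{eq:defect} give, for all $h>0$,
\[
\|J_\tau(2h)-2J_\tau(h)\|_p\le CM^2n(\tau)h^\rho(b-a)^{1-\rho}.
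\]
By \eqref{eq:Abd}, $2^{-j}J_\tau(2^j\tau)\to0$ in $L^p$ as $j\to\infty$. Telescoping, and using $\rho<1$, we find
\[
\|J_\tau(\tau)\|_p\le\sum_{j\ge0}2^{-j-1}\|2J_\tau(2^j\tau)-J_\tau(2^{j+1}\tau)\|_p\le CM^2n(\tau)\tau^\rho(b-a)^{1-\rho}.
\]
By \eqref{eq:split}, $\int_a^bm_t\,dt=\int_0^\infty\big(J_\tau(\tau)+\int_a^bR_{t,\tau}\,dt\big)d\tau$. The last bound, \eqref{eq:rem} and the integrability of $(1+\tau)n(\tau)$ prove \eqref{eq:bias}.
\end{proof}

\section{Order of convergence}\label{sec:order}
We consider the following cases, each with its order $\rho$.
\begin{center}
\begin{tabular}{cll}
& Assumptions besides Hypotheses \ref{hp:A1}--\ref{hp:noise} & Order $\rho$\\ \hline
(a) & Hypothesis \ref{hp:inv}, additive slow noise & $1/2$\\
(b) & Hypothesis \ref{hp:inv} & $\min(1/2,\,1-2\gamma_1)$\\
(c) & Hypothesis \ref{hp:smooth}, additive slow noise satisfying \eqref{eq:Q1} & $1/2$\\
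(d) & $G$ does not depend on $x$ & $1/2$\\
(e) & none & $1/2-\gamma_1$
\end{tabular}
\end{center}

Fix $\epsilon>0$. Let $w_t=\epsilon^{-1/2}W^2_{\epsilon t}$ for $t\ge0$. Extend $w$ to negative times by a further independent Wiener process, enlarging the probability space if necessary. Define
\[
\xi_t=U_{(\epsilon t\vee0)\wedge T}\quad(t\in\R),\qquad\widehat V^\epsilon_t=Y^\xi_{t/\epsilon}\quad(0\le t\le T).
\]
Thus $\widehat V^\epsilon$ solves the fast equation of \eqref{eq:system} with $U$ in place of $U^\epsilon$, and starts from $Y^u_0$.

\begin{proposition}\label{prop:key}
In each of the cases (a)--(e), for $p\ge2$, $\epsilon>0$ and $0\le a\le b\le T$,
\[
\Big\|\int_a^b\big(F(U_t,\widehat V^\epsilon_t)-\overline F(U_t)\big)dt\Big\|_p\le C(1+|u|^2)\,\epsilon^\rho(b-a)^{1-\rho}.
\]
\end{proposition}
\begin{proof}
The process $\xi$ is a function of $W^1$, so it is independent of $w$. The ratio $(t-s)/t$ is unchanged by rescaling, and does not increase when both times are truncated at $T$. Hence Lemmas \ref{lem:strong} and \ref{lem:scalar} give \eqref{eq:reg} with $M=C(1+|u|)$, uniformly in $\epsilon$. Here $\alpha=1/2-\gamma_1$, and $\beta$ is either $\alpha$ or any exponent allowed by Lemma \ref{lem:scalar}.

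We check that \eqref{eq:bias} holds with the stated $\rho$. Hypothesis \ref{hp:noise} remains true when $\gamma_1$ is increased, so in cases (a) and (b) we may assume $\gamma_1\ge1/4$. Then Lemma \ref{lem:bias}(iii) applies, with $\beta=\gamma_1$ in case (a) and $\beta=\alpha$ in case (b). In case (c) we use Lemma \ref{lem:bias}(ii) with $\beta=1/2$. In case (d), $Y^\xi$ does not depend on $\xi$, so $m\equiv0$. Case (e) is Lemma \ref{lem:bias}(i).

The integral in the statement equals
\[
\epsilon\int_{a/\epsilon}^{b/\epsilon}\big(F(\xi_t,Y^\xi_t)-\E_wF(\xi_t,Y^\xi_t)\big)dt+\epsilon\int_{a/\epsilon}^{b/\epsilon}m_t\,dt .
\]
Apply Lemma \ref{lem:fluct}, conditionally on $\xi$, to the first term and \eqref{eq:bias} to the second. Both have $L^p$ norm at most $C(1+|u|^2)\,\epsilon\,((b-a)/\epsilon)^{1-\rho}$.
\end{proof}

\begin{theorem}\label{th:main}
Assume Hypotheses \ref{hp:A1}--\ref{hp:noise}, and let $\rho$ be the order attached to one of the cases (a)--(e). Let $p\ge2$ and $0\le\theta<1/2-\gamma_1$; if the slow noise is additive, any $0\le\theta<1/2$ is allowed. Then there is $C>0$ such that
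\[
\Big(\E\sup_{t\in[0,T]}|U^\epsilon_t-U_t|_\theta^p\Big)^{1/p}\le C\big(1+|u|^2+|v|\big)\,\epsilon^\rho
\]
for all $u\in H$, $v\in K$ and $\epsilon>0$. In particular, if $Q_2$ is invertible, the order is $1/2$ for every additive slow noise and for every multiplicative slow noise with $\gamma_1\le1/4$.
\end{theorem}
\begin{proof}
It suffices to treat large $p$. Put $D_t=\sup_{s\le t}|U^\epsilon_s-U_s|$ and $\kappa=1+|u|^2+|v|$. By \eqref{eq:Ylip}, $\|v-Y^u_0\|_p\le C\kappa$. The noise cancels in $V^\epsilon-\widehat V^\epsilon$, so Lemma \ref{lem:volterra} gives, pathwise,
\begin{equation}\label{eq:VV}
|V^\epsilon_t-\widehat V^\epsilon_t|\le e^{-2\delta t/\epsilon}|v-Y^u_0|+\frac L{2\delta}D_t .
\end{equation}
Write $U^\epsilon_t-U_t=Z^1_t+Z^2_t+Z^3_t$, where
\begin{align*}
Z^1_t&=\int_0^te^{(t-s)A_1}\big(F(U_s,\widehat V^\epsilon_s)-\overline F(U_s)\big)ds,\\
Z^2_t&=\int_0^te^{(t-s)A_1}\big(F(U^\epsilon_s,V^\epsilon_s)-F(U_s,\widehat V^\epsilon_s)\big)ds,\\
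Z^3_t&=\int_0^te^{(t-s)A_1}\big(\Sigma(U^\epsilon_s)-\Sigma(U_s)\big)dW^1_s .
\end{align*}
Since $\rho\le1/2$, Proposition \ref{prop:key} and Lemma \ref{lem:kolm} give $\|\sup_{t\le T}|Z^1_t|_\theta\|_p\le C\kappa\epsilon^\rho$.

By \eqref{eq:analytic}, \eqref{eq:VV} and the Cauchy--Schwarz inequality,
\[
\sup_{t\le\tau}|Z^2_t|_\theta\le C(\epsilon\wedge1)^{1/2}|v-Y^u_0|+C\Big(\int_0^\tau D_s^2\,ds\Big)^{1/2}.
\]
The term $Z^3$ vanishes for additive noise. Otherwise $\E\sup_{t\le\tau}|Z^3_t|_\theta^p\le C\int_0^\tau\E D_s^p\,ds$ by Lemma \ref{lem:conv}(i). Altogether,
\[
\E\sup_{t\le\tau}|U^\epsilon_t-U_t|_\theta^p\le C\kappa^p\epsilon^{\rho p}+C\int_0^\tau\E D_s^p\,ds,\qquad\tau\le T .
\]
For $\theta=0$, Gronwall's lemma gives $\E D_T^p\le C\kappa^p\epsilon^{\rho p}$. Inserting this in the right-hand side proves the claim for the other values of $\theta$.
\end{proof}

\begin{remark}
As is well known, the order $1/2$ cannot be improved. Take $H=K=\R$, $A_1=A_2=-1$, $\Sigma=Q_2=1$, $F(x,y)=y$, $G=0$ and $v=0$. For $\epsilon<1$,
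\[
U^\epsilon_T-U_T=\frac{\sqrt\epsilon}{1-\epsilon}\int_0^T\big(e^{-(T-r)}-e^{-(T-r)/\epsilon}\big)dW^2_r ,
\]
whose variance is asymptotic to $\epsilon(1-e^{-2T})/2$.
\end{remark}

Case (d) shows that the invertibility of $Q_2$ is not needed in the setting of \cite{dF}. For coupled systems it cannot simply be dropped, even when the noise is additive.

\begin{proposition}\label{prop:sharp}
For every $\gamma_1\in(0,1/2)$ there is a system with additive noise, satisfying Hypotheses \ref{hp:A1}--\ref{hp:noise}, such that $\E|U^\epsilon_T-U_T|\ge c\,\epsilon^{1/2-\gamma_1}$ for some $c>0$ and all small $\epsilon$.
\end{proposition}
\begin{proof}
Take $H=K=\ell^2$, $\nu_k=k^{1/(2\gamma_1)}$, $\Sigma=I$, $A_2=-I$, $Q_2=0$, $u=v=0$, and
\[
G(x,y)=x,\qquad F(x,y)=|x-y|\,e_1 .
\]
The hypotheses hold because $\sum_ke^{-2t\nu_k}\le Ct^{-2\gamma_1}$. The measure $\mu^x$ is the Dirac mass at $x$, so $\overline F=0$ and
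\[
|U^\epsilon_T-U_T|=\int_0^Te^{-(T-s)}|U^\epsilon_s-V^\epsilon_s|\,ds .
\]
For $k\ge2$ the $k$-th components solve a linear system. We find $\langle U^\epsilon_s-V^\epsilon_s,e_k\rangle=\int_0^s\chi_k(s-r)\,d\langle W^1_r,e_k\rangle$, with
\[
\chi_k(r)=e^{-\nu_kr}-\frac1\epsilon\int_0^re^{-(r-\sigma)/\epsilon}e^{-\nu_k\sigma}d\sigma\ge1-\nu_kr-\frac r\epsilon .
\]
If $k\le\epsilon^{-2\gamma_1}$ and $r\le\epsilon/4$, then $\chi_k(r)\ge1/2$. So for $s\ge\epsilon$ and $2\le k\le\epsilon^{-2\gamma_1}$, the $k$-th component is a centred Gaussian variable with variance at least $\epsilon/16$. By Jensen's inequality, for small $\epsilon$,
\[
\E|U^\epsilon_s-V^\epsilon_s|\ge\Big(\sum_k\big(\E|\langle U^\epsilon_s-V^\epsilon_s,e_k\rangle|\big)^2\Big)^{1/2}\ge c\,\epsilon^{1/2-\gamma_1}.
\]
Integrating over $s\in[\epsilon,T]$ completes the proof.
\end{proof}

We close with two applications.

\begin{example}\label{ex:white}
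On an interval $(0,\ell)$, with Dirichlet boundary conditions and initial data in $L^2(0,\ell)$, consider
\[
\begin{cases}
\partial_tu_\epsilon=\partial_z^2u_\epsilon+f(z,u_\epsilon,v_\epsilon)+\sigma(z,u_\epsilon)\,\dot w_1,\\[2pt]
\partial_tv_\epsilon=\epsilon^{-1}\big[(\partial_z^2-\lambda)v_\epsilon+g(z,u_\epsilon,v_\epsilon)\big]+\epsilon^{-1/2}\dot w_2,
\end{cases}
\]
where $\dot w_1,\dot w_2$ are independent space-time white noises. Suppose that $f,g,\sigma$ are measurable, Lipschitz in the unknowns uniformly in $z$, and square integrable in $z$ when the unknowns vanish. Suppose also that the Lipschitz constant of $g$ in its last argument is less than $\lambda$. The function $\sigma$ may vanish and may be unbounded.

Let $H=K=L^2(0,\ell)$, let $F,G$ be the Nemytskii operators of $f,g$, and let $\Sigma(x)$ be multiplication by $\sigma(\cdot,x(\cdot))$, defined on $L^\infty(0,\ell)$. The eigenfunctions $e_k$ are uniformly bounded and $\nu_k=(\pi k/\ell)^2$. Hence the operator $M_a$ of multiplication by $a\in H$ satisfies
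\[
\|e^{tA_1}M_a\|_{\HS}^2=\sum_ke^{-2\nu_kt}|ae_k|^2\le Ct^{-1/2}|a|^2 .
\]
So Hypotheses \ref{hp:A1}--\ref{hp:inv} hold with $\gamma_1=\gamma_2=1/4$, and case (b) gives \eqref{eq:intro}. The example treated in \cite{dF} is the case $\sigma\equiv1$, $g=g(z,v)$.
\end{example}

\begin{example}
Consider the drifts of Example \ref{ex:white} on a smooth bounded domain of $\R^d$, $d\in\{2,3\}$, with the Dirichlet Laplacian $\Delta$. Take additive noises with $Q_i=(-\Delta)^{-s_i}$ and $s_i>d/2-1$; the choice $Q_2=0$ is also allowed. By Weyl's law, Hypothesis \ref{hp:noise} holds and $\|e^{t\Delta}\|_{\HS}\le Ct^{-d/4}$, which is integrable near $0$. Case (c) gives \eqref{eq:intro}. Here $Q_2$ has no bounded inverse, and $Q_1$ is not trace class when $s_1\le d/2$.
\end{example}

\appendix
\section{Proof of Lemma \ref{lem:girsanov}}\label{app:girsanov}
Let $0<\tau\le1$. Let $y,y'$ solve \eqref{eq:fast} on $[0,\tau]$, with paths $\xi,\eta$ and deterministic initial values $z,z+k$ respectively. Put
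\[
\tilde y_s=y_s+(1-s/\tau)e^{sA_2}k,\qquad
a_s=Q_2^{-1/2}\big[G(\xi_s,y_s)-G(\eta_s,\tilde y_s)-\tau^{-1}e^{sA_2}k\big].
\]
Then $\tilde y_\tau=y_\tau$, and $\tilde y$ solves the equation of $y'$ with $w$ replaced by $w+\int_0^\cdot a_s\,ds$. We have the deterministic bound
\[
\int_0^\tau|a_s|^2ds\le CS^2,\qquad S^2=\tau^{-1}|k|^2+\int_0^\tau|\xi_s-\eta_s|^2ds .
\]
Let $R=\exp(-\int_0^\tau\langle a_s,dw_s\rangle-\frac12\int_0^\tau|a_s|^2ds)$. By Girsanov's theorem and uniqueness in law, the law of $y_\tau$ under $R\,d\mathbb P$ is the law of $y'_\tau$ under $\mathbb P$. Since $\sqrt R\ge1+\frac12\log R$,
\[
\E(1-\sqrt R)^2=2(1-\E\sqrt R)\le-\E\log R\le CS^2 .
\]
Writing $1-R=(1-\sqrt R)(1+\sqrt R)$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:basic}
|\E\psi(y_\tau)-\E\psi(y'_\tau)|=|\E[(1-R)\psi(y_\tau)]|\le CS\big(\E|\psi(y_\tau)|^2+\E|\psi(y'_\tau)|^2\big)^{1/2}.
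\end{equation}
For $\xi=\eta\equiv x$ this is the Lipschitz bound on $P^x_\tau\psi$ when $\tau\le1$. The semigroup property extends it to $\tau>1$.

To prove \eqref{eq:hell}, condition on the increments of $w$ up to time $t-1$. Apply \eqref{eq:basic} on $[t-1,t]$ with initial values $Y^\xi_{t-1}$ and $Y^\eta_{t-1}$. By \eqref{eq:Ylip}, $S\le Cd_t(\xi,\eta)$, and this bound is deterministic. Taking expectations and using Jensen's inequality gives \eqref{eq:hell}. \qed

\section{Proof of Lemma \ref{lem:duhamel}}\label{app:duhamel}
Put $\varphi=F(x,\cdot)$ and $\chi(r)=\E_wP^x_{t-r}\varphi(y_r)$. Fix $r_0\le r<r+h\le t$. Let $y'$ solve \eqref{eq:fast} on $[r,t]$ with the constant path $x$, the same noise, and $y'_r=y_r$. By the Markov property,
\begin{align*}
\chi(r+h)-\chi(r)&=\E_w\big[P^x_{t-r-h}\varphi(y_{r+h})-P^x_{t-r-h}\varphi(y'_{r+h})\big]\\
&=\E_w\int_0^1\Theta_{t-r-h}\big(x,\,y'_{r+h}+\vartheta(y_{r+h}-y'_{r+h})\big)(y_{r+h}-y'_{r+h})\,d\vartheta .
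\end{align*}
The noise cancels in the difference:
\[
y_{r+h}-y'_{r+h}=\int_r^{r+h}e^{(r+h-\sigma)A_2}\big(G(\xi_\sigma,y_\sigma)-G(x,y'_\sigma)\big)d\sigma .
\]
By Lemma \ref{lem:volterra}, its norm is at most $Lh|\xi-x|_\infty$. Divided by $h$, it converges almost surely to $G(\xi_r,y_r)-G(x,y_r)$ as $h\downarrow0$. By \eqref{eq:Thetabd}, $\chi$ is therefore Lipschitz. By dominated convergence, its right derivative is
\[
\E_w\big[\Theta_{t-r}(x,y_r)\big(G(\xi_r,y_r)-G(x,y_r)\big)\big].
\]
Integrating over $[r_0,t]$ proves the lemma. \qed

\end{document}
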